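# Torsors on the complement of an arrangement

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Nisnevich conjecture predicts that, over a regular local ring, a generically trivial torsor under a reductive group is trivial on the complement of a regular divisor along which the group is totally isotropic. We prove this with the divisor replaced by any finite union of hypersurfaces whose reduced intersections are regular, for instance, by a strict normal crossings divisor. In equal characteristic we treat all reductive group schemes over regular semilocal rings, and in mixed characteristic we treat split groups when the intersections are unramified. The main step is an algebraization theorem: under a totally isotropic group, a torsor over $A((t))$ that is trivial Zariski locally on $A$ comes from $A[t^{\pm1}]$.

---

Let $R$ be a regular local ring, $r\in R$ a regular parameter, and $G$ a reductive $R$-group that is totally isotropic modulo $r$. Nisnevich [Nis89] conjectured that generically trivial $G$-torsors over $R[1/r]$ are trivial. In equal characteristic this is a theorem of Fedorov [Fed21] and Česnavičius [Čes24]. We allow $r$ to be a product $r_1\cdots r_n$ whose factors may be tangent or dependent and may outnumber $\dim R$. The precise statements are Theorems 3.4 and 4.7.

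Earlier work on several divisors concerns $G=\mathrm{GL}_n$, for which the normal crossings case is a question of Rao [Rao85]. After Bhatwadekar–Rao [BR83] handled one divisor, Rao, Popescu [Pop02], and Keshari–Lokhande [KL14] obtained freeness under lower bounds on the rank, and Gabber [Gab02] treated power series rings over fields; see also [Nis98]. We remove the hypersurfaces one at a time, as in deletion–restriction arguments for hyperplane arrangements. Theorem 1.4 makes this possible by turning the obstruction to extension across a hypersurface into a torsor over a Laurent polynomial ring on that hypersurface.

**Conventions.** Rings are commutative and Noetherian. An algebra is *essentially smooth* if it is a localization of a smooth one. A torsor is *generically trivial* if it is trivial at every generic point. We abbreviate $A[y_1^{\pm1},\dots,y_m^{\pm1}]$ to $A[y^{\pm}]$, allowing $m=0$.

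Reductive groups have connected fibers. Such a group is *totally isotropic* if, Zariski locally on the base, each factor $\mathrm{Res}_{S_i/S}(G_i)$ of the canonical decomposition of its adjoint quotient is such that $G_i$ has a fiberwise proper parabolic subgroup [Čes22a, Definition 8.1]. Split groups are totally isotropic.

By *patching* we mean the following fact [BČ22, Lemma 2.2.11]. If $\Lambda\to\Lambda'$ is flat and $\Lambda/g\cong\Lambda'/g$, then a torsor over $\Lambda$ amounts to torsors over $\Lambda'$ and $\Lambda[1/g]$ with an isomorphism over $\Lambda'[1/g]$.

## 1. Algebraization of torsors over Laurent series

In this section $G$ is a totally isotropic reductive group over a ring $A$. We call a $G$-torsor over $A((t))$ *$A$-locally trivial* if it is trivial over $A_{f_i}((t))$ for some $f_1,\dots,f_n$ generating the unit ideal of $A$. We use the same term over $A[t^{\pm1}]$, with $A_{f_i}[t^{\pm1}]$ in place of $A_{f_i}((t))$. To compare the two notions we need three known results.

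**Theorem 1.1.**

(a) ([CF23, Theorem 4.2].) *A $G$-torsor over $\mathbb P^1_A$ that is trivial along the section at infinity is trivial over $\mathbb A^1_A$.*

(b) ([Čes25, §3].) *We have $G(A((t)))=G(A[t^{\pm1}])\,G(A[[t]])$.*

(c) (Quillen patching, [Čes22b, §5.1].) *A $G$-torsor over $A[t]$ that descends to $A$ Zariski locally on $A$ descends to $A$.* ∎

**Lemma 1.2.** *Let $Q$ be an $A$-locally trivial $G$-torsor over $A[t^{\pm1}]$. Every $\sigma\in Q(A((t)))$ has the form $\tau\gamma$, with $\tau\in Q(A[t^{\pm1}])$ and with $\gamma\in G(A[[t]])$ congruent to $1$ modulo $t$.*

*Proof.* Patch $Q$ with the trivial torsor along $\sigma$. This extends $Q$ to a torsor $\tilde Q$ over $A[t]$ with $\sigma\in\tilde Q(A[[t]])$.

Suppose that $Q$ has a section $q$ over $A_h[t^{\pm1}]$. By Theorem 1.1(b), we may write $\sigma=qx_1x_2$ with $x_1\in G(A_h[t^{\pm1}])$ and $x_2\in G(A_h[[t]])$. Since $\tilde Q$ is affine,
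$$qx_1=\sigma x_2^{-1}\in\tilde Q(A_h[t^{\pm1}])\cap\tilde Q(A_h[[t]])=\tilde Q(A_h[t]).$$
So $\tilde Q$ descends to $A$ by Theorem 1.1(c). It therefore has a section $\tau$ over $A[t]$ that agrees with $\sigma$ at $t=0$. ∎

**Lemma 1.3.** *Let $f,g\in A$ generate the unit ideal, and let $N\ge0$. Every $\gamma\in G(A_{fg}[[t]])$ that is congruent to $1$ modulo $t$ is a product $\gamma'\gamma''$, where $\gamma'\in G(A_f[[t]])$ is congruent to $1$ modulo $g^N$ and $\gamma''\in G(A_g[[t]])$.*

*Proof.* Set $\mathfrak g=\mathrm{Lie}(G)$ and $\delta_1=\gamma$. Suppose given $\delta_j\in G(A_{fg}[[t]])$ congruent to $1$ modulo $t^j$. Its class modulo $t^{j+1}$ is an element of $\mathfrak g\otimes A_{fg}$. Since $A_{fg}=g^NA_f+A_g$, this element equals $g^Nx'+x''$ with $x'\in\mathfrak g\otimes A_f$ and $x''\in\mathfrak g\otimes A_g$.

By smoothness, there are $\varepsilon'(s)\in G(A_f[[s]])$ and $\varepsilon''(s)\in G(A_g[[s]])$ with value $1$ at $s=0$ and derivatives $x'$ and $x''$ there. Put
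$$\varepsilon'_j=\varepsilon'(g^Nt^j),\qquad \varepsilon''_j=\varepsilon''(t^j),\qquad \delta_{j+1}=(\varepsilon'_j)^{-1}\delta_j(\varepsilon''_j)^{-1}.$$
Then $\delta_{j+1}$ is congruent to $1$ modulo $t^{j+1}$. The products $\gamma'=\varepsilon'_1\varepsilon'_2\cdots$ and $\gamma''=\cdots\varepsilon''_2\varepsilon''_1$ converge $t$-adically and have the required properties. ∎

The congruence modulo $g^N$ lets $\gamma'$ act on a torsor that is only trivialized away from $\{g=0\}$. This way of clearing denominators goes back to Quillen [Qui76].

**Theorem 1.4.** *If $A$ is a domain, then every $A$-locally trivial $G$-torsor $P$ over $A((t))$ is the base change of an $A$-locally trivial $G$-torsor over $A[t^{\pm1}]$.*

*Proof.* We induct, for all $A$ at once, on the number $n$ of elements $f_i$ in the definition. The case $n=1$ is clear. Replacing the $f_i$ by multiples, we assume that $\sum f_i=1$. Set $f=f_1+\dots+f_{n-1}$ and $g=f_n$. We may assume that $f,g\ne0$.

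The elements $f_1,\dots,f_{n-1}$ generate the unit ideal of $A_f$. Induction thus gives an $A_f$-locally trivial torsor $Q'$ over $A_f[t^{\pm1}]$ and an isomorphism
$$\alpha\colon Q'_{A_f((t))}\xrightarrow{\ \sim\ }P_{A_f((t))}.$$
Choose $e\in P(A_g((t)))$. By Lemma 1.2 over $A_{fg}$, we have $\alpha^{-1}(e)=\tau\gamma$ with $\tau\in Q'(A_{fg}[t^{\pm1}])$ and with $\gamma\in G(A_{fg}[[t]])$ congruent to $1$ modulo $t$.

Set $\Lambda=A_f[t^{\pm1}]$ and $H=\underline{\mathrm{Aut}}_G(Q')$, an affine $\Lambda$-group of finite type. The rule $\iota(x)(\tau)=\tau x$ defines a group isomorphism $\iota\colon G_{\Lambda[1/g]}\to H_{\Lambda[1/g]}$. Choose finitely many $\Lambda$-algebra generators $z_i$ of $\mathscr O(H)$ in the augmentation ideal. For large $N$, each $g^N\iota^*(z_i)$ lies in the augmentation ideal of $\mathscr O(G_\Lambda)$. Hence, if $x\in G(A_f[[t]])$ is congruent to $1$ modulo $g^N$, then each $z_i(\iota(x))$ lies in the subring $A_f((t))$ of $A_f((t))[1/g]$. In other words,
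$$\iota(x)\in H(A_f((t))).$$

Factor $\gamma=\gamma'\gamma''$ by Lemma 1.3 with this $N$. The isomorphism $\alpha'=\alpha\circ\iota(\gamma')$ is then defined over $A_f((t))$, and
$$\alpha'(\tau)=\alpha(\tau\gamma')=e(\gamma'')^{-1}\in P(A_g((t))).$$

Glue $Q'$ along $\tau$ to the trivial torsor over $A_g[t^{\pm1}]$. We get an $A$-locally trivial torsor $Q$ over $A[t^{\pm1}]$ for which $\tau$ extends over $A_g[t^{\pm1}]$. The affine $A((t))$-scheme $\underline{\mathrm{Isom}}(Q_{A((t))},P)$ has the $A_f((t))$-point $\alpha'$ and the $A_g((t))$-point $\tau\mapsto e(\gamma'')^{-1}$, and these agree over $A_{fg}((t))$. Coefficientwise,
$$A((t))=A_f((t))\times_{A_{fg}((t))}A_g((t)),$$
so they come from an $A((t))$-point. ∎

## 2. Extension across a smooth divisor

We apply Theorem 1.4 to the punctured formal neighborhood of a smooth divisor. Over a field, its local triviality hypothesis is supplied by the known case of one divisor.

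**Theorem 2.1.** *Let $G$ be a reductive group over a regular semilocal ring $R$.*

(a) ([FP15], [Pan20], [Liu26].) *If $R$ contains a field or is essentially smooth over $\mathbb Z_{(p)}$, then every generically trivial $G$-torsor over $R$ is trivial.*

(b) ([Fed21], [Čes24, Theorem 1.3].) *If $R$ is local and contains a field, $r$ is a regular parameter, and $G_{R/r}$ is totally isotropic, then every generically trivial $G$-torsor over $R[1/r]$ is trivial.* ∎

**Theorem 2.2.** *Let $O$ be a field or $\mathbb Z_{(p)}$. Let $S$ be an essentially smooth $O$-algebra, and let $r\in S$ be a nonzerodivisor such that $A=S/r$ is essentially smooth over $O$. Let $G$ be a reductive $S$-group with $G_A$ totally isotropic. Let $E$ be a generically trivial $G$-torsor over $S[1/r]$ such that*
$$E\text{ is trivial over }S_{\mathfrak p}[1/r]\text{ for every prime }\mathfrak p\ni r.\tag{$*$}$$
*Then there is an $A$-locally trivial $G_A$-torsor $Q$ over $A[t^{\pm1}]$ such that $E$ extends to $S$ if and only if $Q$ descends to $A$. If $O$ is a field, then $(*)$ always holds.*

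*Proof.* The last assertion is Theorem 2.1(b).

Let $\hat S$ be the $r$-adic completion of $S$. By formal smoothness, $\hat S\to A$ has a section. Sending $t$ to $r$ then gives a map $A[[t]]\to\hat S$, which is an isomorphism because it is one on associated graded rings.

The scheme of group isomorphisms between $G_{\hat S}$ and $(G_A)_{A[[t]]}$ is smooth, and its quasi-compact opens are quasi-affine [Čes22b, §1.3.7]. So the identity modulo $t$ lifts to an isomorphism [BČ22, Proposition 2.1.4], by which we identify these groups. Now $P=E_{\hat S[1/r]}$ is a $G_A$-torsor over $A((t))$.

For a prime $\mathfrak p\ni r$, spread out $(*)$ to find $h\in S\setminus\mathfrak p$ such that $E$ is trivial over $S[1/hr]$. The image of $h$ in $A[[t]]$ has constant term $\bar h=h\bmod r$, so it is a unit in $A_{\bar h}[[t]]$. Thus $P$ is trivial over $A_{\bar h}((t))$. As $\mathfrak p$ varies, the $\bar h$ generate the unit ideal, so $P$ is $A$-locally trivial. Since $A$ is a finite product of domains, Theorem 1.4 gives an $A$-locally trivial $Q$ with $Q_{A((t))}\cong P$.

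If $Q$ descends to $A$, then $P$ extends to $A[[t]]$, and $E$ extends to $S$ by patching.

Conversely, suppose that $E$ extends to $S$, and let $E_0$ be the restriction of an extension to $A$. It is Zariski locally trivial by Theorem 2.1(a), so $G'=\underline{\mathrm{Aut}}(E_0)$ is totally isotropic. By smoothness, $P\cong(E_0)_{A((t))}$. Hence the $A$-locally trivial $G'$-torsor $\underline{\mathrm{Isom}}(E_0,Q)$ has an $A((t))$-point. Lemma 1.2 shows that it is trivial. ∎

## 3. Arrangements in equal characteristic

Each use of Theorem 2.2 trades a hypersurface for a Laurent variable, so we carry Laurent variables through the induction. For the base case we combine Swan's change of variables [Swa78] with Fedorov's version of the Grothendieck–Serre conjecture in families.

**Theorem 3.1** ([Fed22, Theorem 1]). *Let $R$ be a regular semilocal domain containing a field $k$, let $G$ be a totally isotropic reductive $R$-group, and let $W$ be a $k$-algebra. A $G$-torsor over $R\otimes_kW$ that is trivial over $\mathrm{Frac}(R)\otimes_kW$ is trivial.* ∎

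**Lemma 3.2.** *For $R$ and $G$ as in Theorem 3.1, every generically trivial $G$-torsor $E$ over $R[y^\pm]$ is trivial.*

*Proof.* By Theorem 3.1, we may assume that $R$ is a field and $m\ge1$. Choose $h\neq0$ such that $E$ is trivial away from $V(h)$. Some primitive linear form on $\mathbb Z^m$ is injective on the exponents occurring in $h$. After a monomial change of variables, the monomials of $h$ therefore have distinct degrees in $y_m$.

As a Laurent polynomial in $y_m$ over $B=R[y_1^{\pm1},\dots,y_{m-1}^{\pm1}]$, the element $h$ now has unit extreme coefficients. So $V(h)$ is finite over $B$, hence closed in $\mathbb P^1_B$. Glue $E$ to the trivial torsor over $\mathbb P^1_B\setminus V(h)$ and apply Theorem 1.1(a). ∎

**Definition 3.3.** Elements $r_1,\dots,r_n$ of a regular ring $R$ form an *arrangement* if, for every $I\subset\{1,\dots,n\}$, the ring
$$R_I=\big(R/(r_i:i\in I)\big)_{\mathrm{red}}$$
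is regular. The zero ring is allowed.

Any part of a regular system of parameters is an arrangement. So is any finite set of linear forms in $k[[x_1,\dots,x_d]]$, and so is the tangent pair $x_1$, $x_1-x_2^2$.

**Theorem 3.4.** *Let $R$ be a regular semilocal ring containing a field, let $r_1,\dots,r_n$ be an arrangement in $R$, and let $G$ be a reductive $R$-group that is totally isotropic over each $R/r_i$. Then every generically trivial $G$-torsor over*
$$R[1/(r_1\cdots r_n)]$$
*is trivial. If $G$ is totally isotropic over $R$, the same holds over $R[1/(r_1\cdots r_n)][y^\pm]$.*

*Proof.* Let $E$ be the torsor. We treat both assertions together, with $m=0$ for the first. Working one component at a time, we assume that $R$ is a domain and that every $r_i$ is nonzero.

*Reduction to the essentially smooth case.* Let $k$ be the prime field. By Popescu's theorem [SP, Tag 07GC], $R$ is a filtered colimit of smooth $k$-algebras, which we may take to be domains. Semilocalizing them at the preimages of the maximal ideals of $R$, we get $R=\varinjlim R_\lambda$. For large $\lambda$, the following descend to $R_\lambda$: the $r_i$, the group $G$, its isotropy properties, the torsor $E$, and a trivialization of $E$ on a nonempty principal open.

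To descend the arrangement condition, fix $I$ and generators $s_1,\dots,s_c$ of $\ker(R\to R_I)$. At each maximal ideal $\mathfrak m$ containing this kernel, some subset of the $s_j$ generates it locally and is linearly independent in $\mathfrak m/\mathfrak m^2$. For large $\lambda$, the relations
$$r_i\in(s_1,\dots,s_c)\ \text{ for } i\in I,\qquad s_j^N\in(r_i:i\in I)$$
hold in $R_\lambda$ for a suitable $N$, and the same subset generates $(s_1,\dots,s_c)$ at the preimage of $\mathfrak m$. It is linearly independent in the cotangent space there, because its image in $\mathfrak m/\mathfrak m^2$ is. Thus $(R_\lambda)_I=R_\lambda/(s_1,\dots,s_c)$ is regular. We may now assume that $R$ is essentially smooth over $k$.

*Induction on $n$, for all such $R$ and all $m$.* The case $n=0$ is Theorem 2.1(a) or Lemma 3.2. Let $n>0$. Since $R$ is factorial, we may replace $r_n$ by a generator of its radical. Then $\bar R=R/r_n$ is regular, hence essentially smooth over the perfect field $k$. The images of $r_1,\dots,r_{n-1}$ form an arrangement in $\bar R$.

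Apply Theorem 2.2 to
$$S=R[1/(r_1\cdots r_{n-1})][y^\pm]\quad\text{and}\quad r=r_n.$$
The resulting $Q$ is a generically trivial torsor over
$$\bar R[1/(r_1\cdots r_{n-1})][y^\pm,t^{\pm1}].$$
The group $G_{\bar R}$ is totally isotropic, so the inductive hypothesis for the components of $\bar R$ shows that $Q$ is trivial. Hence $E$ extends to $S$. The extension is generically trivial, so it is trivial by the inductive hypothesis for $R$. ∎

**Corollary 3.5.** *Let $X$ be a smooth variety over a field, let $D\subset X$ be a strict normal crossings divisor, and let $G$ be a reductive $X$-group with $G_D$ totally isotropic. For every generically trivial $G$-torsor $E$ over $X\setminus D$, the variety $X$ is covered by opens $U$ such that $E$ is trivial over $U\setminus D$.*

*Proof.* Apply Theorem 3.4 to the local rings of $X$ and spread out. ∎

**Example 3.6.** In the setting of Theorem 3.4, suppose that $2\in R^\times$. Let $q$ be a nondegenerate quadratic form over $R$ of rank at least $3$ that is isotropic over each $R/r_i$. Then a nondegenerate form $q'$ over $R[1/(r_1\cdots r_n)]$ that is generically isometric to $q$ is isometric to $q$. Indeed, a generic isometry gives a generic section of the étale double cover $\underline{\mathrm{Isom}}(q,q')/\mathrm{SO}(q)$. This section extends by normality, and its preimage is a generically trivial $\mathrm{SO}(q)$-torsor.

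## 4. Arrangements in mixed characteristic

In this section $O=\mathbb Z_{(p)}$ and $G$ is a split reductive group. The induction is the same, but we must supply condition $(*)$ and the base case. We obtain both in Proposition 4.6, by descending to affine space and restricting to a generic line. Along the line we use the Bass–Quillen theorem for torsors.

**Theorem 4.1** ([GL25]). *If $A$ is essentially smooth over $O$, then every generically trivial $G$-torsor over $A[s]$ descends to $A$.* ∎

The cited result concerns Nisnevich locally trivial torsors and smooth $A$. The form above follows from it by Theorem 2.1(a) and a limit argument. The next proof follows Swan's for projective modules [Swa78].

**Lemma 4.2.** *Let $D$ be a principal ideal domain, possibly a field, that is essentially smooth over $O$. Every generically trivial $G$-torsor $E$ over $D[y^\pm]$ is trivial.*

*Proof.* If $m=0$, then $E$ reduces to a Borel subgroup by the valuative criterion. It is then trivial because $\mathrm{Pic}(D)=0$.

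Let $m>0$. The localization of $D[y_m]$ at the monic polynomials is again a principal ideal domain [Lam06, Chapter IV, §1]. By induction, $E$ becomes trivial after inverting a monic $\varphi\in D[y_m]$. Over $B=D[y_1^{\pm1},\dots,y_{m-1}^{\pm1}]$, glue $E$ to the trivial torsor on $\mathbb P^1_B\setminus V(y_m\varphi)$. We get a generically trivial torsor over $\mathbb P^1_B\setminus\{0\}\cong\mathbb A^1_B$ that is trivial along a section. It is trivial by Theorem 4.1. ∎

We next need a variant of Lindel's lemma [Lin81] that keeps track of a smooth divisor.

**Lemma 4.3.** *Let $(R,\mathfrak m)$ be the local ring of a smooth $O$-scheme of relative dimension $d\ge1$ at a closed point of its special fiber, and let $g\in\mathfrak m\setminus pR$.*

(a) *There are a local ring $R_0$ of $\mathbb A^d_O=\operatorname{Spec}O[x_1,\dots,x_d]$ at a closed point of the special fiber, an essentially étale local map $R_0\to R$, and a $g_0\in R_0$ such that $g_0R=gR$ and $R_0/g_0\cong R/g$.*

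(b) *Suppose that $d\ge2$, that $0\neq r\in\mathfrak m$ has $R/r$ essentially smooth over $O$, and that $g\notin(p,r)$. Then we may also arrange that $x_dR=rR$.*

*Proof.* We first construct a local map $B\to R$, where $B$ is a local ring of $\mathbb A^{d-1}_O$ at a closed point, such that $R/\mathfrak m_BR$ is a discrete valuation ring in which $g\ne0$.

For (a), note that a regular local ring of dimension at least $2$ has infinitely many pairwise nonassociate regular parameters. So we may successively choose $x_1,\dots,x_{d-1}\in\mathfrak m$ that are part of a regular system of parameters of $R/p$ and modulo which $g$ stays nonzero in $R/p$. Let $B$ be the local ring at the origin of the special fiber.

For (b), apply (a) to $R/r$. This gives an essentially étale $B\to R/r$ with $B\to R/(r,g)$ surjective. Lift the coordinates to elements $x_i\in R$. The completion of $R/p$ is $k[[\xi_1,\dots,\xi_{d-1},r]]$, where $k$ is the finite residue field and $\xi_i$ is $x_i$ minus its residue class. The $\xi_i$ generate the same ideal as $\mathfrak m_B$. For fixed $i$, the elements $\xi_i+r^N$ with $N\geq 1$ are pairwise nonassociate primes. Replacing $x_i$ by $x_i+r^{N_i}$ for successively chosen $N_i$ therefore makes $g$ nonzero in $R/\mathfrak m_BR$.

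In both cases, Zariski's main theorem gives a finite $B$-algebra $F$ and a maximal ideal $\mathfrak q$ with $R/g=F_{\mathfrak q}$. We now choose $z\in F$, a lift $x_d\in R$ of its image in $R/g$, and a monic $\varphi\in O[Z]$.

For (a), choose $z_0\in R$ whose residue class generates $k$ over $\mathbb F_p$, and let $\varphi$ lift the minimal polynomial of this class. By separability, we may adjust $z_0$ so that $\varphi(z_0)$ is a uniformizer of $R/\mathfrak m_BR$. Choose $z$ congruent to $z_0$ modulo $\mathfrak q^2$, and congruent modulo the other maximal ideals to an element of $\mathbb F_p$ that is not a root of $\varphi$. Choose the lift $x_d$ congruent to $z_0$ modulo $\mathfrak m^2$.

For (b), the map $F\to R/(r,g)$ is surjective, so its kernel $\mathfrak a$ lies in no maximal ideal other than $\mathfrak q$. Choose $z\in\mathfrak a$ that generates $\mathfrak aF_{\mathfrak q}=rF_{\mathfrak q}$ and lies in no other maximal ideal. Take $x_d$ to be $r$ times a unit, and take $\varphi=Z$.

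Set $R_0=B[x_d]_{(\mathfrak m_B,\varphi(x_d))}$. The map $R_0\to R$ is a map of regular local rings of the same dimension. It is an isomorphism on residue fields, and $\mathfrak m_{R_0}R=\mathfrak m$. So it is essentially étale.

Since $\mathfrak q$ is the only maximal ideal of $F$ containing $\varphi(z)$, the ring $R/g$ is finite over $R_0$. By Nakayama's lemma, $R_0\to R/g$ is surjective. Let $J$ be its kernel. The local, essentially étale $R_0/J$-algebra $R/JR$ has a retraction, so it equals $R_0/J$. Thus $JR=gR$, and $J$ is principal by faithful flatness. ∎

For a local ring $(R,\mathfrak m)$ and variables $T=(T_1,\dots,T_d)$, set $R(T)=R[T]_{\mathfrak mR[T]}$. Generic lines are defined over such rings. We descend from them with Panin's device for finite residue fields [Pan20].

**Lemma 4.4.** *Let $R$ be a local ring and $\Lambda$ an $R$-algebra. A $G$-torsor $E$ over $\Lambda$ that is trivial over $\Lambda\otimes_RR(T)$ is trivial.*

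*Proof.* We may assume that $T$ is one variable. Then $E$ is trivial over $\Lambda[T,1/c]$ for some $c\in R[T]$ that is nonzero modulo $\mathfrak m$. If the residue field $k$ is infinite, we specialize $T$. So suppose that $k$ is finite.

Choose a relative effective divisor $Z\subset\mathbb P^1_R$ containing $V(c)$ and the sections $0$ and $\infty$. Let $\Sigma$ be the semilocal ring of $\mathbb P^1_R$ at the closed points of $Z$, say $N$ in number, and let $z\in\Sigma$ define $Z$. Then $E$ is trivial over $\Lambda\otimes_R\Sigma[1/z]$.

For large $n$, choose a monic $f\in\Sigma[w]$ of degree $n+1$ as follows. Along the section $0$, it is $w$ times a polynomial that is irreducible over $k$. At each closed point off this section, it is irreducible. Then $\Sigma'=\Sigma[w]/f$ is finite étale over $\Sigma$ and has an $R$-point. It has one closed point with residue field $k$, and $N$ others of degree at least $n$ over $k$.

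Since $n$ is large, $\mathbb A^1_k$ has at least $N$ closed points of each degree $\ge n$. So we may choose $u\in\Sigma'$ that generates each residue field over $k$, with pairwise distinct minimal polynomials, and such that these polynomials in $u$ are uniformizers of $\Sigma'/\mathfrak m\Sigma'$ at the corresponding points.

The map $R[u]\to\Sigma'$ is then essentially étale. By Nakayama's lemma, $R[u]$ surjects onto the finite free $R$-algebra $\Sigma'/z$, so the kernel is generated by a monic $\varphi$. The closed subscheme $\operatorname{Spec}\Sigma'/z\subset\operatorname{Spec}\Sigma'/\varphi$ is open, being a section of an unramified map, and it contains every closed point. Hence $\varphi\Sigma'=z\Sigma'$.

Patch $E_{\Lambda\otimes_R\Sigma'}$ with the trivial torsor over $\Lambda[u,1/\varphi]$. Since $\varphi$ is monic, the resulting torsor over $\Lambda[u]$ extends to $\mathbb P^1_\Lambda$ with trivial fiber at infinity. So it is trivial by Theorem 1.1(a). Its pullback along the $R$-point of $\Sigma'$ is $E$. ∎

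**4.5. The generic line.** Let $R_0$ be the local ring of $\mathbb A^d_O$ at a closed point $x$ of the special fiber, and set $R_1=R_0(T_1,\dots,T_d)$. The formula $s\mapsto(x_i+sT_i)_i$ defines a morphism
$$\ell\colon\mathbb P^1_{R_1}\to\mathbb P^d_O$$
with the following two properties.

(i) *If $\Gamma\subset\mathbb P^d_O$ is closed, $x\notin\Gamma$, and $\dim\Gamma_{\mathbb F_p}\le d-2$, then $\ell^{-1}(\Gamma)=\emptyset$.* Indeed, the directions of the lines through $x$ that meet $\Gamma_{k(x)}$ form a proper closed subset of $\mathbb P^{d-1}_{k(x)}$. So $\ell^{-1}(\Gamma)$ misses the closed fiber, and it is empty by properness.

(ii) *The restriction of $\ell$ to $\{s=1\}$ factors through $\operatorname{Spec}O[x_1,\dots,x_d]_{(p)}$.* Indeed, a polynomial not divisible by $p$ takes a unit value at $(x_i+T_i)_i$.

**Proposition 4.6.** *Let $(R,\mathfrak m)$ be an essentially smooth local $O$-algebra. Every generically trivial $G$-torsor $E$ over one of the following rings is trivial:*

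(a) *$R[1/r]$, where $0\ne r\in\mathfrak m$ and $R/r$ is essentially smooth over $O$;*

(b) *$R[1/p][y^\pm]$;*

(c) *$R[y^\pm]$.*

*Proof.* If $p\notin\mathfrak m$, apply Theorem 3.4. Otherwise, by spreading out and specializing, we assume that $R$ is the local ring of a smooth $O$-scheme of relative dimension $d$ at a closed point of its special fiber.

*Reduction to affine space.* In case (a), the ring $R_{(p,r)}[1/r]$ is a principal ideal domain. By Lemma 4.2, $E$ becomes trivial after inverting some $g\notin(p,r)$. This settles $d=1$. For $d\ge2$, we may take $g\in\mathfrak m$.

In cases (b) and (c), Lemma 4.2 for $\mathrm{Frac}(R)$ and for $R_{(p)}$ shows that $E$ becomes trivial after inverting some $g\in R\setminus pR$. This settles $d=0$. For $d\ge1$, we may take $g\in\mathfrak m$.

In all cases, Lemma 4.3 and patching with the trivial torsor descend $E$ to the corresponding ring over $R_0$. So we assume that $R=R_0$ is as in 4.5, with $r=x_d$ in case (a), and that $E$ is trivial away from $V(g)$. By 4.5(ii), the pullback of $E$ along $\ell|_{\{s=1\}}$ is defined and trivial.

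(a) Spread $E$ out to an open of $\mathbb P^d_O$, and extend it to a maximal larger open. The complement has codimension at least $3$. Indeed, $E$ extends across points of codimension $1$ by generic triviality, and a reductive group torsor over the punctured spectrum of a two-dimensional regular local ring extends across the puncture [CTS79, théorème 6.13].

The components of the complement that contain $x$ lie in the hyperplane $\{x_d=0\}$. The map $\ell$ avoids the other components by 4.5(i). The preimage of this hyperplane is the section $\{s=-x_d/T_d\}$, so $\ell^*E$ is defined on the complement of that section, which is an affine line over $R_1$. It is generically trivial, and it is trivial along $\{s=1\}$, so it is trivial by Theorem 4.1.

Over $R_1[1/x_d]$, the section $\{s=0\}$ lies in this affine line. H}ence $E$ is trivial over $R_1[1/x_d]$, and we conclude by Lemma 4.4.

(b) We may take $g$ to be a polynomial all of whose irreducible factors vanish at $x$. Spread $E$ and its trivialization out over $D(h)$, where $h(x)\ne0$, and glue with the trivial torsor over $D(g)$. This extends $E$ to
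$$(\mathbb A^d_{\mathbb Q}\setminus V(g,h))\times\mathbb G_m^m.$$
The polynomials $g$ and $h$ are coprime, so 4.5(i) applies to the closure of $V(g,h)_{\mathbb Q}$ in $\mathbb P^d_O$. Thus $\ell^*E$ is defined over $R_1[1/p][y^\pm][s]$. By Theorem 4.1, its restriction to $\{s=0\}$ is trivial, and we conclude by Lemma 4.4.

(c) By (b), $E$ becomes trivial after inverting $p$. Spreading out and gluing, we extend it to $(\mathbb A^d_O\setminus V(p,h))\times\mathbb G_m^m$ for some $h$ with $h(x)\ne0$. Only the set $V(p,h)$ matters, so we may choose $h$ whose reduction modulo $p$ is squarefree and has the same total degree as $h$. Restrict $E$ to $D(h)\times\mathbb G_m^m$.

Let $\Sigma$ be the semilocal ring of $\mathbb A^d_O$ at the generic points of $V(p,h)$. The ring $\Sigma/h$ is essentially smooth over $O$ and is a finite product of principal ideal domains. Apply Theorem 2.2 to $S=\Sigma[y^\pm]$ and $r=h$. Condition $(*)$ holds by (a), and $Q$ is trivial by Lemma 4.2. So $E$ extends to $U\times\mathbb G_m^m$, for an open $U\subset\mathbb A^d_O$ that contains $D(h)$ and the generic points of $V(p,h)$.

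Let $\Gamma\subset\mathbb P^d_O$ be the closure of $\mathbb A^d_O\setminus U$. It lies in the projective hypersurface defined by $h$, so it misses $x$. By the condition on degrees, every generic point of the special fiber of this hypersurface lies in $U$. Hence $\dim\Gamma_{\mathbb F_p}\le d-2$. By 4.5(i), $\ell^*E$ is defined over $R_1[y^\pm][s]$, and we conclude as in (b). ∎

Recall that a regular local ring $(R,\mathfrak m)$ is *unramified* if it contains a field or its residue characteristic does not lie in $\mathfrak m^2$.

**Theorem 4.7.** *Let $(R,\mathfrak m)$ be a regular local ring, and let $r_1,\dots,r_n\in\mathfrak m$ be an arrangement such that every $R_I$, including $R$ itself, is unramified. For a split reductive group $G$, every generically trivial $G$-torsor over*
$$R[1/(r_1\cdots r_n)][y^\pm]$$
*is trivial. In particular, this holds when $R$ has residue characteristic $p$ and the $r_i$ belong to a regular system of parameters that contains $p$.*

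*Proof.* By Theorem 3.4, we may assume that $R$ has mixed characteristic $(0,p)$. It is then geometrically regular over $O$.

The limit argument from the proof of Theorem 3.4 lets us assume that $R$ is essentially smooth over $O$. To see that unramifiedness descends, write $R_I=R/(s_1,\dots,s_c)$ with the $s_j$ linearly independent in $\mathfrak m/\mathfrak m^2$. Then $R_I$ is unramified exactly when either $p\in(s_1,\dots,s_c)$ or $p,s_1,\dots,s_c$ are linearly independent in $\mathfrak m/\mathfrak m^2$. Both conditions descend.

We may assume that the $r_i$ are nonzero and generate radical ideals, and we induct on $n$. If $n=0$, or if each $r_i$ is a unit multiple of $p$, then Proposition 4.6(c) or (b) applies.

Otherwise, suppose that $r_n$ is not a unit multiple of $p$. Then $R/r_n$ is unramified of mixed characteristic, hence essentially smooth over $O$. Apply Theorem 2.2 to $S=R[1/(r_1\cdots r_{n-1})][y^\pm]$ and $r=r_n$, with $(*)$ supplied by Proposition 4.6(a). The inductive hypothesis for $R/r_n$ trivializes $Q$. So our torsor extends to $S$, where the inductive hypothesis for $R$ trivializes it. ∎

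**Remarks 4.8.**

(1) The isotropy assumption in Theorem 3.4 cannot be dropped, already for $n=1$, by the counterexamples in [Fed21].

(2) Some restriction on the singularities of the divisor is needed. Let $R$ be the local ring of $\mathbb C[x_1,x_2,x_3,z_1,z_2,z_3]$ at the origin, and let $r=\sum x_iz_i$. The kernel of the unimodular row $(x_1,x_2,x_3)$ over $R[1/r]$ is not free. Otherwise the row could be completed to an invertible matrix. Restricting this matrix to a small sphere $\{z=\bar x,\ |x|=\epsilon\}$ would give a section of $\mathrm U(3)\to S^5$, and there is none.

(3) We do not prove the mixed characteristic statement for nonsplit groups or for ramified intersections. The first restriction comes from the descent to affine space in Proposition 4.6. The second comes from the smoothness needed there and in the identification $\hat S\cong A[[t]]$ in Theorem 2.2.

## References

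[BČ22] A. Bouthier, K. Česnavičius, *Torsors on loop groups and the Hitchin fibration*, Ann. Sci. Éc. Norm. Supér. 55 (2022).

[BR83] S. M. Bhatwadekar, R. A. Rao, *On a question of Quillen*, Trans. Amer. Math. Soc. 279 (1983).

[Čes22a] K. Česnavičius, *Grothendieck–Serre in the quasi-split unramified case*, Forum Math. Pi 10 (2022).

[Čes22b] K. Česnavičius, *Problems about torsors over regular rings*, Acta Math. Vietnam. 47 (2022).

[Čes24] K. Česnavičius, *Torsors on the complement of a smooth divisor*, Camb. J. Math. 12 (2024).

[Čes25] K. Česnavičius, *The affine Grassmannian as a presheaf quotient*, C. R. Math. Acad. Sci. Paris (2025).

[CF23] K. Česnavičius, R. Fedorov, *Unramified Grothendieck–Serre for isotropic groups*, preprint (2023).

[CTS79] J.-L. Colliot-Thélène, J.-J. Sansuc, *Fibrés quadratiques et composantes connexes réelles*, Math. Ann. 244 (1979).

[Fed21] R. Fedorov, *On the purity conjecture of Nisnevich for torsors under reductive group schemes*, preprint (2021).

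[Fed22] R. Fedorov, *On the Grothendieck–Serre conjecture about principal bundles and its generalizations*, Algebra Number Theory 16 (2022).

[FP15] R. Fedorov, I. Panin, *A proof of the Grothendieck–Serre conjecture on principal bundles over regular local rings containing infinite fields*, Publ. Math. IHÉS 122 (2015).

[Gab02] O. Gabber, *On purity theorems for vector bundles*, Int. Math. Res. Not. (2002).

[GL25] N. Guo, F. Liu, *The Bass–Quillen conjecture for torsors over valuation rings*, preprint (2025).

[KL14] M. K. Keshari, S. A. Lokhande, *Projective modules over overrings of polynomial rings and a question of Quillen*, arXiv:1408.2619.

[Lam06] T. Y. Lam, *Serre's problem on projective modules*, Springer, 2006.

[Lin81] H. Lindel, *On the Bass–Quillen conjecture concerning projective modules over polynomial rings*, Invent. Math. 65 (1981).

[Liu26] F. Liu, *The unramified Grothendieck–Serre conjecture*, arXiv:2609.20015.

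[Nis89] Y. Nisnevich, *Rationally trivial principal homogeneous spaces, purity and arithmetic of reductive group schemes over extensions of two-dimensional regular local rings*, C. R. Acad. Sci. Paris 309 (1989).

[Nis98] Y. Nisnevich, *Stratified canonical forms of matrix valued functions in a neighborhood of a transition point*, Int. Math. Res. Not. (1998).

[Pan20] I. Panin, *Proof of the Grothendieck–Serre conjecture on principal bundles over regular local rings containing a field*, Izv. Math. 84 (2020).

[Pop02] D. Popescu, *On a question of Quillen*, Bull. Math. Soc. Sci. Math. Roumanie 45 (2002).

[Qui76] D. Quillen, *Projective modules over polynomial rings*, Invent. Math. 36 (1976).

[Rao85] R. A. Rao, *On projective $R_{f_1\cdots f_t}$-modules*, Amer. J. Math. 107 (1985).

[SP] The Stacks Project Authors, *The Stacks Project*.

[Swa78] R. G. Swan, *Projective modules over Laurent polynomial rings*, Trans. Amer. Math. Soc. 237 (1978).
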